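\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sr}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Primitive gluonic operators of arbitrary length and their relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In general spacetime dimension, the gluonic operators of a given length are generated from finitely many primitive operators by inserting contracted pairs of covariant derivatives. Jin, Ren, Yang and Yu constructed the primitive operators up to length 7 by enumerating diagrams. In this paper we treat every length $n$. We prove a closed formula for the number of primitive operators of each length and mass dimension, and we give explicit representatives that respect permutation symmetry. The formula reproduces the known counts through length 6, corrects the length-7 count from $955587$ to $960228$, and gives $39695530$ and $1972942003$ at lengths 8 and 9. We also obtain a non-redundant basis of all kinematic operators and its Hilbert series. Finally, we identify the relations among primitive operators, and all higher relations, with the homology of an explicit complex attached to each diagram. The chain of relations has exactly $\binom{n-2}{2}$ steps, and at length 5 there are exactly 805 independent relations.
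\end{abstract}

\tableofcontents

\section{Introduction}

An effective field theory describes heavy physics through local operators built from light fields, and any calculation in it starts from a complete list of independent operators. For the Standard Model Effective Field Theory such lists have been constructed one mass dimension at a time, see e.g.\ \cite{Warsaw,Li8,Murphy}. Loop calculations in dimensional regularization require a larger list, because evanescent operators, which vanish in four dimensions, affect the renormalization of the physical ones \cite{BurasWeisz,Jin22a,Jin22b}. One therefore needs operator bases in general dimension $D$.

On-shell methods turn this task into a problem about polynomials. Hilbert series count operators \cite{HLMM}. Gauge invariant tensor structures are known at all multiplicities when rational functions of the Mandelstam variables are allowed as coefficients \cite{BoelsMedina,BJL}. Local operators allow only polynomial coefficients, so they form a module, whose generators and relations are harder to find. For four-point contact amplitudes these were determined in \cite{Chowdhury19,Chowdhury20}.

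For gluonic operators the generators are called primitive operators. They were found at lengths 2 and 3 in \cite{Jin20} and at length 4 in \cite{Jin22a}. The furthest result known to us is that of Jin, Ren, Yang and Yu \cite{JRYY}. They represented operators by diagrams, gave rules for the primitive configurations of a diagram, and listed the diagrams with at most seven vertices. The totals reported for lengths 2 to 7 are
\begin{equation}\label{old}
1,\quad 4,\quad 54,\quad 1097,\quad 28705,\quad 955587 .
\end{equation}
The first four were confirmed there by computer algebra. Each further length requires a new enumeration. Moreover, from length 4 on, the operators generated from the primitive ones are linearly dependent. The relations, called zero operators in \cite{JRYY}, were not determined, and at length 5 their number was only bounded below by 539. The same paper asks whether kinematic and primitive operators can be counted by Hilbert series methods.

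Our main result is a formula for the number $\cR_n$ of primitive operators of any length:
\begin{equation}\label{main}
\sum_{n\ge0}\cR_n\frac{x^n}{n!}
=\frac{e^{x-x^2/4}}{\sqrt{1+x}}\sum_{m\ge0}\cG_m\frac{x^m}{m!}
\exp\left[\frac{(m-1)^2x}{2(1+x)}-\frac{mx}{2}\right],
\end{equation}
where
\begin{equation}\label{Gm}
\cG_m=\sum_{k=0}^{\lfloor m/2\rfloor}\frac{m!\,(m-2)^{m-2k}}{2^k\,k!\,(m-2k)!}.
\end{equation}
All series are formal, and $0^0=1$. For $m\ge2$, $\cG_m$ is the size of the gauge invariant basis of \cite{BJL,JRYY}. Theorem~\ref{thm:count} refines \eqref{main} by mass dimension. The formula gives $\cR_7=960228$, which differs from the last entry of \eqref{old}. A separate congruence argument shows that the earlier value is incompatible with the diagram rules themselves.

We also address the redundancy at every length. Theorem~\ref{thm:basis} gives a basis of all kinematic operators, each element being a single product of field strengths and derivatives, together with the Hilbert series. Theorem~\ref{thm:syz} determines the numbers of zero operators and of all higher relations, diagram by diagram, as the dimensions of explicit homology groups.

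The operator diagrams, their skeletons and the rank rules in Theorem~\ref{thm:rank} are due to \cite{JRYY}. There the rules for general trees and for saturated vertices were stated without a full derivation. Since our count depends on these cases, we give a complete proof. It also produces permutation-symmetric representatives at all lengths, which were previously constructed through length 6.

Section~\ref{sec:kin} fixes conventions and constructs the basis of kinematic operators. Section~\ref{sec:prim} treats the primitive configurations of one diagram, and Section~\ref{sec:count} sums over diagrams. Zero operators are studied in Section~\ref{sec:zero}, and Section~\ref{sec:disc} discusses what remains open. Two proofs are placed in appendices. No computer calculation is used.

\section{Kinematic operators and their diagrams}
\label{sec:kin}

We first recall the algebraic description of kinematic operators, following \cite{JRYY}. We then write the space of operators with a fixed diagram as a tensor product, and read off a basis.

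\subsection{The module of kinematic operators}

A \textbf{kinematic operator} of length $n\ge2$ is an ordered product of $n$ blocks $D\cdots DF$, with the color factor removed and all Lorentz indices contracted by the metric. Its form factor is obtained by substituting $D_\mu\to p_{i\mu}$ and $F_{\mu\nu}\to p_{i\mu}\epsilon_{i\nu}-p_{i\nu}\epsilon_{i\mu}$ in block $i$, with $p_i^2=p_i\cdot\epsilon_i=0$. We identify an operator with its form factor. This takes care of the Bianchi identity, the equation of motion and terms of higher length.

As in \cite{JRYY}, the total momentum is unconstrained and $D$ is generic. Thus
\begin{equation}\label{vars}
s_{ij}=p_i\cdot p_j,\qquad \epsilon_i\cdot p_j,\qquad \epsilon_i\cdot\epsilon_j\qquad(i\ne j)
\end{equation}
are independent variables. Let $\FF^n$ be the space of polynomials in them that are linear in each $\epsilon_i$ and vanish under each substitution $\epsilon_i\to p_i$. It is a module over $\Sr=\RR[s_{ij}]$, and multiplication by $s_{ij}$ inserts a $D$-pair.

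A basis of \textbf{primitive operators} is a set of homogeneous elements whose classes form a basis of $\FF^n/\sum s_{ij}\FF^n$. Equivalently, it is a minimal generating set of $\FF^n$. We give an operator of mass dimension $\triangle$ the weight $q^{\triangle/2}$ and write $\cR_n(q)$ for the weighted number of primitive operators, so that $\cR_n=\cR_n(1)$.

\subsection{Diagrams and markings}

The \textbf{diagram} of a monomial in \eqref{vars} has vertices $1,\dots,n$ and one edge $ij$ for each factor involving $i$ and $j$. Multiple edges are allowed, but no edge joins a vertex to itself. A diagram with $E$ edges has $\triangle=2E$. The substitution $\epsilon_i\to p_i$ preserves the diagram, so
\begin{equation}
\FF^n=\bigoplus_T\FF_T .
\end{equation}

Fix $T$ and label its edges. Let $H_v$ be the set of edges at $v$, and let $G_B$ be the group that permutes parallel edges. A \textbf{marking} chooses for each $v$ the edge in $H_v$ that carries $\epsilon_v$. Monomials with diagram $T$ that are linear in every $\epsilon_v$ correspond to $G_B$-orbits of markings, and an unmarked edge is a factor $s_{ij}$.

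Let $\RR^{H_v}$ have the basis $u^v_h$, $h\in H_v$, so that the markings form a basis of $\bigotimes_v\RR^{H_v}$. The substitution $\epsilon_v\to p_v$ forgets the mark of $v$, which means that it adds up the coordinates in $\RR^{H_v}$. Denote the kernel of this map by $U_v$. Then
\begin{equation}\label{tensor}
\FF_T=U(T)_{G_B},\qquad U(T)=\bigotimes_vU_v .
\end{equation}
The subscript denotes coinvariants: vectors related by $G_B$ are identified. Averaging over the finite group shows that this operation commutes with kernels, quotients and homology.

Up to sign, $u^v_h-u^v_{h'}$ is the block whose $F$-indices are $h,h'$ and whose other indices are on derivatives. Multiplication by $s_{ij}$ is induced by the inclusion $U(T-h)\subset U(T)$, where $h$ is an edge $ij$.

We will use several times the exact sequence
\begin{equation}\label{exact}
0\to U_v\to\RR^{H_v}\to\RR\to I_v\to0 ,
\end{equation}
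where $I_v=\RR$ if $v$ is isolated and $I_v=0$ otherwise.

\subsection{A basis without redundancy}

If $T$ has an isolated vertex, then $\FF_T=0$. Otherwise, fix an edge $h_{ij}$ for each adjacent pair, and a second edge $h'_{ij}$ if the pair is joined more than once. Let $\nu_v$ be the number of distinct neighbors of $v$, and let $j_0(v)$ be the smallest one. Construct operators as follows.
\begin{enumerate}
\item Choose a set $\pi$ of disjoint pairs $ij$, each joined more than once. In both blocks of such a pair, put the $F$-indices on $h_{ij}$ and $h'_{ij}$.
\item For each remaining vertex $v$, choose a neighbor $j\ne j_0(v)$. Put the $F$-indices of $v$ on $h_{vj_0(v)}$ and $h_{vj}$.
\end{enumerate}
All other indices are carried by derivatives.

To count these operators we introduce \textbf{partial monomials}. These are monomials in $\epsilon_i\cdot p_j$ and $\epsilon_i\cdot\epsilon_j$, without any $s_{ij}$, that are at most linear in each $\epsilon_i$. Give each factor the weight $q$ and each absent polarization the weight $-1$. On $m$ vertices the total weight is
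\begin{equation}\label{gm}
g_m(q)=\sum_{k=0}^{\lfloor m/2\rfloor}\frac{m!}{2^k\,k!\,(m-2k)!}\,q^k\bigl[(m-1)q-1\bigr]^{m-2k},
\end{equation}
where $k$ is the number of factors $\epsilon_i\cdot\epsilon_j$. Note that $g_m(1)=\cG_m$.

\begin{theorem}\label{thm:basis}
The operators constructed above form a basis of $\FF_T$. In particular, if $T$ has no isolated vertex,
\begin{equation}\label{dimT}
\dim\FF_T=\sum_\pi\ \prod_{v\text{ not in }\pi}(\nu_v-1).
\end{equation}
The Hilbert series of the kinematic operators of length $n$ is
\begin{equation}\label{hilbert}
\mathcal H_n(q)=\sum_Tq^{E(T)}\dim\FF_T=\sum_{m=0}^n\binom nm\frac{g_m(q)}{(1-q)^{\binom m2}} .
\end{equation}
\end{theorem}

To prove the first statement, write $U_v=W_v\oplus\bigoplus_j\Sigma_{vj}$. Here $W_v$ consists of the vectors that are constant on each family of parallel edges, and has dimension $\nu_v-1$. The space $\Sigma_{vj}$ consists of the vectors supported on the edges $vj$. The permutations of the edges $ij$ act only on $\Sigma_{ij}$ and $\Sigma_{ji}$. When the pair is joined more than once, these are two copies of the standard representation. A single copy has no invariant, and their tensor product has exactly one, the scalar product. Therefore
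\begin{equation}
\FF_T\cong\bigoplus_\pi\ \bigotimes_{v\text{ not in }\pi}W_v .
\end{equation}
An operator constructed from $\pi$ has components only in the summands $\pi'\supseteq\pi$. In the summand $\pi$, step 1 gives a nonzero scalar product for each pair, and step 2 runs over a basis of each $W_v$. The change of basis is thus block triangular and invertible.

For \eqref{hilbert}, use \eqref{exact} to replace $U_v$ by $\RR^{H_v}-\RR+I_v$ in the character of $G_B$, and expand the product over $v$. The vertices that take $I_v$ are isolated. On the other $m$ vertices we count monomials that are at most linear in each polarization, with a sign for each absent one. Each is a partial monomial times an arbitrary monomial in $\binom m2$ Mandelstam variables, which gives \eqref{hilbert}.

For example, $\mathcal H_2=q^2/(1-q)$. Without multiple edges, \eqref{dimT} agrees with the expression $|G_B|^{-1}\prod_v(\deg v-1)$ in eq.~(3.4) of \cite{JRYY}. With multiple edges it replaces that expression, which would give $1/2$ for $F_{\mu\nu}F^{\mu\nu}$.

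\section{Primitive configurations of a general diagram}
\label{sec:prim}

The \textbf{rank} $\cR(T)$ is the number of independent primitive operators with diagram $T$. By \eqref{tensor}, it is the dimension of the $G_B$-coinvariants of
\begin{equation}
N_T=U(T)\Big/\sum_hU(T-h).
\end{equation}
In this section we state the rank rules with explicit representatives, prove them, and make the representatives symmetric.

\subsection{The rank rules}

The \textbf{skeleton} is the subgraph induced by the vertices of degree at least 3. Let $K$ be one of its connected components. An edge from $K$ to a vertex outside the skeleton is a \textbf{leg}, and $\cE(K)$ is the number of legs. A \textbf{snail} of $K$ is a degree-2 vertex attached to $K$ by a double edge. We write $\lambda(K)$ for the loop number of $K$ plus the number of its snails.

Two kinds of configuration are needed.
\begin{itemize}
\item Let $K$ be a tree with distinct legs $\ell,\ell'$. In $P_{\ell\ell'}$, each vertex on the path from $\ell$ to $\ell'$ has both $F$-indices on that path. Every other vertex has one $F$-index on the edge leading towards the path, and the second on any other edge.
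\item Let $K$ have one loop, and orient the loop. In the corresponding \textbf{whirlpool}, each vertex has one $F$-index on the edge leading towards or along the loop. The second is on any other edge that is not part of the loop.
\end{itemize}
Where the second index $h'$ is a free choice, the block is normalized as $u^v_h-u^v_{h'}$.

\begin{theorem}\label{thm:rank}
If $T$ has a vertex of degree at most 1, then $\cR(T)=0$. Otherwise $\cR(T)=\prod_Kr(K)$, and a basis of primitive operators is obtained by choosing one configuration for each component from the following table.
\begin{center}\upshape
\begin{tabular}{|l|c|l|}
\hline
Component & $r(K)$ & Configurations\\ \hline
$\lambda=0$ & $\cE(K)-1$ & $P_{\ell_0\ell}$, with $\ell_0$ fixed and $\ell\ne\ell_0$\\
$\lambda=1$, a cycle of length $\ge3$ & 2 & both whirlpools\\
$\lambda=1$, an internal double edge & 1 & one whirlpool\\
$\lambda=1$, a snail with edges $\ell,\ell'$ & 1 & $P_{\ell\ell'}$\\
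$\lambda\ge2$ & 0 & none\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{Covering markings}

The difficulty is that a combination of configurations without $D$-pairs can be non-primitive. We handle it with a test that detects every such combination.

For an induction we need slightly more general graphs. A \textbf{piece} $K$ is a graph with internal edges of multiplicity at most 2 and with two kinds of external edges, legs and \textbf{loose ends}. Every vertex must have total degree at least 3, and $K$ need not be connected. Internal edges and loose ends are called removable. Define
\begin{equation}
N(K)=U(K)\Big/\sum_{h\text{ removable}}U(K-h).
\end{equation}
A marking is \textbf{covering} if it marks every removable edge at least once. Let $\rho$ be the map that keeps only the coefficients of the covering markings. It vanishes on each $U(K-h)$ in the sum, so it is defined on $N(K)$.

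\begin{lemma}\label{lem:cover}
For every piece, $\rho$ is injective on $N(K)$.
\end{lemma}

We use induction on the number $k$ of vertices. The case $k=0$ is trivial.

Suppose first that some vertex $v$ has a leg $\ell$. Any $f\in U(K)$ can be written uniquely as
\begin{equation}\label{expand}
f=\sum_{h\in H_v\setminus\{\ell\}}(u^v_h-u^v_\ell)\otimes f_h .
\end{equation}
Form a piece $K_h$ by deleting $v$ with its external edges. If $h$ is internal, it becomes a leg of its other endpoint. The other internal edges at $v$ become loose ends. The remaining degrees are unchanged, and $f_h\in U(K_h)$.

Assume $\rho(f)=0$, and consider the term $h$ in \eqref{expand}. If $v$ has a loose end $h'\ne h$, this term lies in $U(K-h')$. If not, the covering markings of $K$ in which $v$ marks $h$ are exactly the covering markings of $K_h$, so $\rho(f_h)=0$. By induction, $f_h$ lies in the sum of the spaces $U(K_h-h')$ with $h'$ removable in $K_h$. Each such $h'$ is removable in $K$ and differs from $h$ and $\ell$. The term therefore lies in $\sum U(K-h')$. Hence $f=0$ in $N(K)$.

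Suppose next that $K$ has no legs. If it has $e$ internal edges and $d$ loose ends, then $2e+d\ge3k$. Also $k+d\ge3$, since $k=1$ forces $d\ge3$ and $k=2$ forces $d\ge2$. Thus $e+d-k\ge(k+d)/2>1$, and there are at least $k+2$ removable edges. Turn one of them into legs, obtaining a piece $K'$. It still has more than $k$ removable edges, so it has no covering marking. The first case gives $N(K')=0$. Since $N(K)$ is a quotient of $N(K')$, it also vanishes. This proves the lemma.

\subsection{Proof of the rank rules}

A vertex of degree at most 1 has $U_v=0$. If a pair $ij$ is joined three or more times, every element of $\FF_T$ is divisible by $s_{ij}$, and the quotient is gauge invariant. Then $\cR(T)=0$, in agreement with $\lambda\ge2$. We exclude these cases from now on.

If $v$ has degree 2, then $U_v$ is a line and $U(T-h)=0$ for $h\in H_v$. Hence
\begin{equation}\label{factor}
N_T=\bigotimes_{\deg v=2}U_v\ \otimes\ \bigotimes_KN(K),
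\end{equation}
where each skeleton component is a piece without loose ends. We compute $N(K)$ with Lemma~\ref{lem:cover}.

\paragraph{Two or more loops.} There are more internal edges than vertices. No covering marking exists, and $N(K)=0$.

\paragraph{One loop.} A covering marking is a bijection from vertices to internal edges. There are two, one for each orientation of the loop. The map $\rho$ sends the two whirlpools to these two markings, so the whirlpools form a basis of $N(K)$.

\paragraph{Trees.} A covering marking either marks one leg or marks one internal edge twice. Thus there is one covering marking $\mu_h$ for each leg or internal edge $h$, in which every vertex points towards $h$. Let $z_h$ be its coefficient. The markings $\mu_h$ with $h\in H_v$ differ only at $v$, so gauge invariance at $v$ gives
\begin{equation}\label{flow}
\sum_{h\in H_v}z_h=0 .
\end{equation}
Color the vertices with alternating signs $\sigma_v$, and put $y_\ell=\sigma_vz_\ell$ for a leg $\ell$ at $v$. The alternating sum of \eqref{flow} gives $\sum_\ell y_\ell=0$. Solving \eqref{flow} inwards from the leaves shows that the $y_\ell$ determine all $z_h$.

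For $P_{\ell\ell'}$ we have $y=\pm(\delta_\ell-\delta_{\ell'})$. Indeed, the marking of any third leg requires a vertex of the path to mark an edge off the path. We fix the sign of $P_{\ell\ell'}$ so that the plus sign holds. These vectors span the hyperplane, so
\begin{equation}\label{tree}
N(K)\cong\Bigl\{y\in\RR^{\cE(K)}:\ \sum_\ell y_\ell=0\Bigr\}.
\end{equation}

\paragraph{Double edges.} It remains to take coinvariants under the exchange of each double edge. If both endpoints have degree 2, the exchange acts as $(-1)^2=1$. If the double edge is the loop of a component, the exchange identifies the two whirlpools.

For a snail, the exchange acts as $-1$ at the degree-2 vertex, so we keep the odd part of $N(K)$. In a one-loop component this part is zero, because the covering markings use no legs. In \eqref{tree} it is the line spanned by $\delta_\ell-\delta_{\ell'}$. This line is even under the exchange of any other pair of legs, so a second snail removes it. Theorem~\ref{thm:rank} follows.

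\subsection{Symmetric representatives}

The free choices of second $F$-indices do not affect $\rho$. Averaging over them gives a canonical representative of each whirlpool, and a canonical $\bar P_{\ell\ell'}$ for each pair of legs. For a tree, represent the vector $y$ in \eqref{tree} by
\begin{equation}\label{sym}
P(y)=\frac1{\cE(K)}\sum_{\ell\ne\ell'}y_\ell\,\bar P_{\ell\ell'} ,
\end{equation}
where the sum is over ordered pairs. Its class is $y$, because $\sum y_\ell=0$. Reversing the coloring changes the signs of both $y$ and $\bar P$, so the representative is independent of the coloring.

These maps $N(K)\to U(K)$ involve no choices, and they commute with every relabeling of vertices and edges. Inserting them in \eqref{factor} gives, for every $n$, an $S_n$-invariant complement to the non-primitive operators.

\section{The number of primitive operators of any length}
\label{sec:count}

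Summing Theorem~\ref{thm:rank} directly is awkward, since the skeleton depends on all the vertex degrees. We first rewrite the rank as a signed sum in which the skeleton does not appear. The sum over diagrams then factorizes.

\subsection{A signed formula for the rank}

For a diagram $G$, let $\chi(G)$ be the number of partial monomials with diagram $G$, counted with a factor $-1$ for each absent polarization. By the definition of $g_m$, the diagrams on $m$ vertices satisfy
\begin{equation}\label{chisum}
\sum_G\chi(G)\,q^{E(G)}=g_m(q).
\end{equation}
Call a vertex \textbf{light} if it has degree at most 2 and lies on no multiple edge.

\begin{lemma}\label{lem:signed}
For every diagram $T$,
\begin{equation}\label{signed}
\cR(T)=\sum_Y(-1)^{e(Y)}\chi(T-Y).
\end{equation}
Here $Y$ runs over all sets of light vertices, $e(Y)$ is the number of edges meeting $Y$, and $T-Y$ is obtained by deleting these vertices and edges.
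\end{lemma}

Suppose $T$ has an edge of multiplicity at least 3, or two double edges with a common vertex. Then no partial monomial has diagram $T-Y$, and $\cR(T)=0$ by Theorem~\ref{thm:rank}.

Otherwise, each double edge $ij$ forces the factor $(\epsilon_i\cdot p_j)(\epsilon_j\cdot p_i)$. Let $B$ be the set of endpoints of double edges. The vertices outside $B\cup Y$ must mark all single edges of $T-Y$. Each of them marks one edge, with weight 1, or none, with weight $-1$. Apply inclusion--exclusion to the set $J$ of single edges left unmarked, add to $J$ the edges meeting $Y$, and sum over $Y$. The right side of \eqref{signed} becomes
\begin{equation}\label{IE}
\sum_J(-1)^{|J|}\prod_{v\notin B}w_v(\deg_{T-J}v),\qquad
w_v(d)=\begin{cases}d-1+\delta_{d,0},&v\text{ light},\\ d-1,&\text{otherwise}.\end{cases}
\end{equation}
Now $J$ runs over all sets of single edges of $T$, and $\delta_{d,0}$ accounts for the choice $v\in Y$.

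For a light vertex, $w_v(0)=w_v(1)=0$ and $w_v(2)=1$. Hence \eqref{IE} vanishes if $T$ has a vertex of degree at most 1. If it has none, $J$ may contain only internal edges of the skeleton, and the sum factorizes over the components $K$. Undoing the inclusion--exclusion, the factor for $K$ is the signed number of ways in which the vertices of $K\setminus B$ can mark all single internal edges of $K$.

Let $K$ have $k$ vertices, $e$ internal edges, $b$ internal double edges and $t$ snails. There are $k-2b-t$ vertices available for $e-2b$ single edges, a surplus of $1-\lambda(K)$.
\begin{itemize}
\item If $\lambda\ge2$, the factor is zero.
\item If $\lambda=1$, it counts bijections. A cycle of length at least 3 allows two. For a double edge or a snail, the single edges form a forest with one vertex of $B$ in each tree, which allows one.
\item If $\lambda=0$, there are $\cE+k-1$ markings $\mu_h$ with weight 1, and $k$ markings that omit one vertex, with weight $-1$. The factor is $\cE-1$.
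\end{itemize}
These are the values $r(K)$, which proves the lemma.

\subsection{The closed formula}

\begin{theorem}\label{thm:count}
For every length $n$,
\begin{equation}\label{count}
\cR_n(q)=\sum_{m=0}^n\binom nm\,g_m(q)\,a_{n-m}(m;q),
\end{equation}
where $g_m$ is given by \eqref{gm}, and $\sum_ka_k(m;q)x^k/k!=e^{L_m}$ with
\begin{equation}\label{Lm}
L_m=x\Bigl[1-mq+\tbinom m2q^2\Bigr]-\frac{qx^2(1-mq)^2}{2(1+qx)}-\frac12\log(1+qx)+\frac{qx}2-\frac{q^2x^2}4 .
\end{equation}
\end{theorem}

Multiply \eqref{signed} by $q^{E(T)}$, and sum over $T$ with $Y$ fixed. Let $X$ be the complement of $Y$, with $|X|=m$. The edges inside $X$ are unrestricted and give $g_m(q)$ by \eqref{chisum}. The edges meeting $Y$ form any simple graph in which the vertices of $Y$ have degree at most 2, and each has weight $-q$.

Give each vertex of $Y$ the weight $x$. The subgraph induced on $Y$ has three kinds of components.
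\begin{enumerate}
\item A single vertex has zero, one or two distinct neighbors in $X$. This gives the first term of \eqref{Lm}.
\item A path with $k\ge2$ vertices has $k!/2$ labelings, and each end is either free or attached to a vertex of $X$. This gives $\frac12x^k(-q)^{k-1}(1-mq)^2$, whose sum is the second term.
\item A cycle with $k\ge3$ vertices gives $(-qx)^k/(2k)$, whose sum is the rest of \eqref{Lm}.
\end{enumerate}
Different components attach to $X$ independently. The exponential formula for labeled structures \cite{Stanley} then yields $e^{L_m}$, which proves the theorem. Setting $q=1$ gives \eqref{main}.

\subsection{Explicit values and the count at length 7}

Write $a_k=a_k(m;1)$. Differentiating $e^{L_m}$ in $x$ gives
\begin{equation}
a_{k+1}=\Bigl[\tfrac12(m-1)(m-2)-2k\Bigr]a_k-k(k+m-2)a_{k-1}-m\tbinom k2a_{k-2}-3\tbinom k3a_{k-3},
\end{equation}
with $a_0=1$. Table~\ref{tab:a} contains all input needed through length 9.

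\begin{table}[ht]
\centering\small
\begin{tabular}{|c|r|rrrrrrrrr|}
\hline
$m$&$\cG_m$&$a_1$&$a_2$&$a_3$&$a_4$&$a_5$&$a_6$&$a_7$&$a_8$&$a_9$\\ \hline
0&1&1&0&0&$-3$&9&$-36$&180&$-765$&1323\\
1&$-1$&0&0&$-1$&3&$-12$&70&$-465$&3507&\\
2&1&0&$-1$&2&$-6$&28&$-140$&732&&\\
3&4&1&$-3$&0&24&$-126$&504&&&\\
4&43&3&0&$-28$&45&411&&&&\\
5&558&6&20&$-25$&$-453$&&&&&\\
6&8671&10&75&324&&&&&&\\
7&157400&15&189&&&&&&&\\
8&3273369&21&&&&&&&&\\
9&76792996&&&&&&&&&\\ \hline
\end{tabular}
\caption{The coefficients in \eqref{count} at $q=1$.}
\label{tab:a}
\end{table}

The resulting totals are
\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$n$&2&3&4&5&6&7&8&9\\ \hline
$\cR_n$&1&4&54&1097&28705&960228&39695530&1972942003\\ \hline
\end{tabular}
\end{center}
For instance,
\begin{equation}
\cR_7=180-490+588+3360-42140+234360+606970+157400=960228 .
\end{equation}
Keeping $q$ separates the mass dimensions:
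\begin{equation}\label{graded}
\begin{aligned}
\cR_4(q)&=6q^4+42q^5+6q^6,\\
\cR_5(q)&=22q^5+535q^6+530q^7+10q^8,\\
\cR_6(q)&=130q^6+6000q^7+18735q^8+3825q^9+15q^{10},\\
\cR_7(q)&=822q^7+70035q^8+483735q^9+384006q^{10}+21609q^{11}+21q^{12}.
\end{aligned}
\end{equation}

The totals agree with \eqref{old} through length 6. At length 7 ours is larger by 4641. The disagreement can be tested without Theorem~\ref{thm:count}. The permutation $(12345)$ acts on diagrams with orbits of size 1 or 5 and preserves the rank. Hence $\cR_7$ is congruent modulo 5 to the total rank of the fixed diagrams.

In a fixed diagram, the vertices $1,\dots,5$ have equal degrees, and a vertex 6 or 7 adjacent to one of them is adjacent to all five. If their degree is at least 3, all their edges are therefore internal to the skeleton. There are at least 8 such edges on at most 7 vertices, so the rank is zero. If their degree is 2, there are three possibilities.
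\begin{itemize}
\item They form one of two pentagons, and $67$ is a double edge. Each diagram has rank 1.
\item They form five snails at one vertex. The rank is 0.
\item Each is joined to both 6 and 7. With zero, one or two edges $67$, the rank is $16$, $9$ or $1$.
\end{itemize}
Therefore
\begin{equation}
\cR_7\equiv2+16+9+1\equiv3\pmod5 .
\end{equation}
This holds for $960228$ and fails for $955587$. The argument uses only the rank rules, which are the same here as in \cite{JRYY}.

The formula also determines the growth with the length. Appendix~\ref{app:growth} shows that
\begin{equation}\label{growth}
\cR_n^{1/n}=\bigl(2e^{-2}+o(1)\bigr)\frac{n^2}{\log^2n},\qquad\text{whereas}\qquad \cG_n\le2n^n .
\end{equation}
Thus the ratio $\cR_n/\cG_n$ grows faster than any exponential.

\subsection{Adding scalar fields}

The same proof counts operators with $n$ field strengths and $r$ scalar fields, such as Higgs fields, with derivatives allowed on all of them. Each scalar adds a vertex with a null momentum and no polarization, and $\Sr$ includes the new Mandelstam variables. Scalar vertices are never light and are not part of the skeleton.

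An edge between two scalars, or a multiple edge between a scalar and a gluon, forces a factor $s_{ij}$. Both sides of \eqref{signed} then vanish. Otherwise an edge from the skeleton to a scalar is a loose end, and we count it as one unit in $\lambda$. By Lemma~\ref{lem:cover}, the only new component with $N(K)\ne0$ is a tree with one loose end. It has a single covering marking, which is realized by pointing one $F$-index of every vertex towards the loose end. Its factor is 1 without a snail and 0 with one, both in the rank and in \eqref{IE}.

Hence \eqref{count} still holds, with $m$ replaced by $m+r$ in $L_m$ and in the bracket $[(m-1)q-1]$ of \eqref{gm}. For $n=2$ and $r=1$ it gives $q^2+q^3$, corresponding to $F_1^{\mu\nu}F_{2\mu\nu}$ and $p_3\cdot F_1\cdot F_2\cdot p_3$.

\section{Zero operators and higher relations}
\label{sec:zero}

We return to pure gluon operators. A \textbf{zero operator} is a relation $\sum_af_aP_a=0$ among the primitive operators, with $f_a\in\Sr$. Let $\beta_1$ be the minimal number of zero operators that generate all the others. They obey $\beta_2$ minimal relations of their own, and so on. With $\beta_0=\cR_n$, these are the ranks in the minimal free resolution
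\begin{equation}
\cdots\to\Sr^{\beta_2}\to\Sr^{\beta_1}\to\Sr^{\beta_0}\to\FF^n\to0 .
\end{equation}
The resolution is graded by diagrams. We write $\beta_i(T)$ for the contribution of $T$, and $\beta_{i,E}$ for the sum over diagrams with $E$ edges. In this section we express these numbers through a finite complex, and then work out some consequences.

\subsection{The complex of a diagram}

Let $B$ be the set of endpoints of the multiple edges of $T$, and let $T[X]$ be the subgraph induced on a vertex set $X$. A \textbf{cell} of size $c$ is a pair $(X,o)$ such that
\begin{enumerate}
\item $X=\{v_1<\dots<v_c\}$ contains $B$;
\item every component of $T[X]$ has at most one loop;
\item $o$ is an orientation of each cycle of length at least 3 in $T[X]$.
\end{enumerate}
The empty set is allowed when $B$ is empty. Let $Q_c(T)$ be the vector space spanned by the cells of size $c$, with boundary map
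\begin{equation}\label{boundary}
\partial(X,o)=\sum_{v_j\notin B}(-1)^{j-1}\,(X\setminus\{v_j\},o).
\end{equation}
On the right, $o$ is restricted to the surviving cycles.

\begin{theorem}\label{thm:syz}
For every diagram $T$ with $n$ vertices and $E$ edges, and every $i\ge0$,
\begin{equation}\label{hochster}
\beta_i(T)=\dim H_c\bigl(Q(T),\partial\bigr),\qquad c=2n-E+i .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:syz}. The statement is an analogue of Hochster's formula for squarefree monomial ideals \cite{Hochster,MS}. It needs only matrices with entries $0,\pm1$, and no Gr\"obner basis.

As an example, take the complete graph on four vertices. There are eight cells of size 3 and none of size 4. The boundary map on the eight cells has rank 3, so this diagram carries five zero operators.

\subsection{The length of the resolution}

\begin{theorem}\label{thm:pd}
Let $n\ge2$ and $p=\binom{n-2}2$.
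\begin{enumerate}
\item The generators at step $i$ have mass dimension at most $4n-4+2i$. Exactly $\binom n2\binom pi$ of them attain this bound.
\item We have $\beta_i=0$ for $i>p$, and $\beta_p=2\binom n3+n-1$.
\end{enumerate}
In particular, $\FF^n$ is free exactly when $n\le3$, and all zero operators follow from those of mass dimension at most $4n-2$.
\end{theorem}

For $i=0$, the bound in the first statement is that of Appendix C of \cite{JRYY}.

Suppose that $T$ has no multiple edge. Every set of at most two vertices then carries one cell, and every set of three carries at least one, with the usual simplicial boundary. Since a simplex is acyclic, $H_c=0$ for $c\le2$. If $T$ has a multiple edge, all cells have $c\ge2$. In both cases nonzero homology requires $E\le2n-2+i$.

Equality means $c=2$. Then $B=\{a,b\}$ spans a double edge, and $H_2$ is one-dimensional exactly when there is no cell of size 3. This happens when every other vertex is joined to both $a$ and $b$. The other $n-2$ vertices carry an arbitrary simple graph, which must have $i$ edges. Counting these diagrams proves the first statement.

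For the second, a cell of size $c$ contains at most $c$ edges, and all other edges of $T$ are single. Hence $E\le c+\binom n2-\binom c2$, and
\begin{equation}\label{ibound}
i=E-2n+c\le\binom n2-2n+2c-\binom c2\le p .
\end{equation}
The last inequality is an equality only for $c=2$ and $c=3$. The case $c=2$ contributes $\binom n2$ to $\beta_p$.

For $c=3$, some cell contains three edges and all other pairs of vertices are joined. If that cell contains a double edge, it is the only cell of size 3 and its boundary is nonzero. Otherwise $T$ is the complete graph. It has $2\binom n3$ cells of size 3, none of size 4, and a boundary map of rank $\binom{n-1}2$ on the former. Thus
\begin{equation}
\beta_p=\binom n2+2\binom n3-\binom{n-1}2=2\binom n3+n-1 .
\end{equation}

\subsection{Lengths 4 and 5}

At length 4, Theorem~\ref{thm:pd} gives the whole resolution,
\begin{equation}
0\to\Sr^{11}\to\Sr^{54}\to\FF^4\to0 .
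\end{equation}
Five of the zero operators have mass dimension 12, and six have mass dimension 14.

At length 5, the alternating sum $\sum(-1)^i\beta_{i,E}\,q^E$ equals $(1-q)^{10}\mathcal H_5(q)$. By \eqref{hilbert}, this is
\begin{equation}\label{K5}
22q^5+535q^6+410q^7-615q^8+200q^9+16q^{10}-10q^{11}.
\end{equation}
Arrange the $\beta_{i,E}$ in rows labeled by $c=10-E+i$, as in Table~\ref{tab:betti}. The column $i=0$ is given by \eqref{graded}, and the row $c=2$ by Theorem~\ref{thm:pd}. The first inequality in \eqref{ibound} gives $i=0$ for $c=5$ and $i\le2$ for $c=4$. Equation \eqref{K5} then fixes every entry once $\beta_{2,8}$ is known.

To find $\beta_{2,8}$, note that a diagram with eight edges has no cell of size 5. A cell of size 4 must omit a vertex joined to all four others by single edges. We need the kernel of $\partial$ on these cells.
\begin{itemize}
\item The complete graph minus two disjoint edges has two such cells, the two orientations of a square. Their boundaries are equal, so each of these 15 diagrams contributes 1.
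\item The complete graph minus two adjacent edges has four such cells. Each has a different oriented triangle in its boundary, so the kernel is zero.
\item With exactly one double edge, the cells of sizes 3 and 4 are the vertices and edges of a simple graph on at most three vertices. A cycle requires all three vertices outside $B$ to have degree 4. This forces $E=11$, so the kernel is zero.
\item With two double edges, these must be disjoint and the fifth vertex must be joined to all four endpoints. There is one cell, with zero boundary. Each of these 15 diagrams contributes 1.
\end{itemize}
Any other pattern of multiple edges admits no cell. Thus $\beta_{2,8}=30$, and we obtain Table~\ref{tab:betti}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrr|}
\hline
&$i=0$&$i=1$&$i=2$&$i=3$\\ \hline
$c=5$&22&0&0&0\\
$c=4$&535&120&30&0\\
$c=3$&530&655&230&14\\
$c=2$&10&30&30&10\\ \hline
$\beta_i$&1097&805&290&24\\ \hline
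\end{tabular}
\caption{The minimal resolution at length 5. An entry has mass dimension $2(10-c+i)$.}
\label{tab:betti}
\end{table}

There are exactly 805 independent zero operators at length 5. Of these, 120 have mass dimension 14, 655 have mass dimension 16, and 30 have mass dimension 18. The lower bound of \cite{JRYY} is recovered as the alternating sum $805-290+24=539$.

\section{Discussion}
\label{sec:disc}

We have counted the primitive gluonic operators of every length and mass dimension in closed form, and given symmetric representatives for them. The redundancy that appears when $D$-pairs are inserted can be avoided with the basis of Theorem~\ref{thm:basis}, and its structure is described by Theorem~\ref{thm:syz}.

Color dressing can also be done one diagram at a time. The full minimal form factors are the $S_n$-invariants of $\FF^n\otimes\mathcal C_n$, where $\mathcal C_n$ is the space of color factors. Since $S_n$ permutes the summands $\FF_T$, it suffices to take one diagram of each shape and project $\FF_T\otimes\mathcal C_n$ onto the invariants of its symmetry group.

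We have not obtained a closed expression for the total $\beta_1$ at general $n$. The higher relations can be very complicated, as the following example shows. Take any simple graph $G$, join all its vertices to a new vertex $a$, and join $a$ to a second new vertex $b$ by a double edge. The cells are $\{a,b\}$ together with an independent set of $G$. The barycentric subdivision of any finite simplicial complex is the independence complex of a graph, so the homology of every such complex occurs in \eqref{hochster} at some length.

All results concern generic $D$ and include total derivatives, which is the setting of \cite{JRYY}. Gram relations in a fixed dimension and momentum conservation both mix different diagrams. Extending the formulas to these cases, and to operators with fermions or a Levi-Civita tensor, remains open.

\appendix

\section{Proof of the homology formula}
\label{app:syz}

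We use the standard fact that $\beta_i(T)$ is the dimension of the $i$-th homology, in degree $T$, of the Koszul complex of $\FF^n$ with respect to the variables $s_{ij}$ \cite{MS}. Introduce an odd variable $\theta_h$ for each labeled edge of $T$, and write $\theta_J$ for their product over a set $J$. Define
\begin{equation}
C_i=\bigoplus_{|J|=i}\theta_J\,U(T-J),\qquad d=\sum_h\frac{\partial}{\partial\theta_h}.
\end{equation}
If $J$ contains two parallel edges, their exchange acts as $-1$ on that summand. The orbits of the remaining sets $J$ correspond to sets of distinct Mandelstam variables. By \eqref{tensor}, the coinvariant complex $C_{G_B}$ is therefore the Koszul complex in degree $T$. We compute the homology of $C$ and take coinvariants at the end.

\paragraph{Resolving gauge invariance.}
We replace $U_v$ by the last three terms of \eqref{exact}, as in the BRST treatment of gauge invariance \cite{BBH}. Add an odd variable $\eta_v$ and an even variable $\zeta_v$ for each vertex, and treat the $u^v_h$ as even.

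Consider monomials in these variables and the $\theta_h$ that contain exactly one of $u^v_h,\eta_v,\zeta_v$ for each $v$, and never contain both $u^v_h$ and $\theta_h$. Set to zero any monomial that contains $\zeta_v$ but lacks some $\theta_h$ with $h\in H_v$. Call the resulting space $\widetilde C$, and grade it by $\#\theta-\#\eta-2\#\zeta$. The odd derivation
\begin{equation}
d\theta_h=1,\qquad du^v_h=\eta_v,\qquad d\eta_v=\zeta_v,\qquad d\zeta_v=0
\end{equation}
is well defined on $\widetilde C$. Its square replaces $u^v_h$ by $\zeta_v$ in a monomial without $\theta_h$, so $d^2=0$.

At fixed $J$, the part of $d$ that preserves $J$ is the tensor product of the complexes $\RR^{H_v}\to\RR\to I_v$ for the diagram $T-J$. By \eqref{exact}, its homology is $U(T-J)$. Hence the inclusion $C\subset\widetilde C$ is an isomorphism on homology.

\paragraph{Homology at a fixed vertex set.}
Let $Y$ be the set of vertices carrying $\zeta$, and let $X$ be its complement. Filter $\widetilde C$ by $|X|$, and let $d_0$ be the part of $d$ that preserves $X$. All edges meeting $Y$ carry $\theta$. The variables $u$ define a partial marking of $T[X]$.

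If this marking misses an edge $h$ of $T[X]$, then $\theta_h$ is optional, and removing it is an isomorphism between the two options. Filtering by the number of marks shows that the non-covering markings form an acyclic subcomplex. The quotient is a tensor product over the components of $T[X]$, with the following factors.
\begin{itemize}
\item A component with two or more loops gives zero.
\item A one-loop component gives its two orientations, with zero differential.
\item A tree with $k$ vertices has $k-1$ markings with a doubly marked edge, and $k$ markings in which one vertex, the root, marks nothing. Up to signs, the differential is the incidence matrix of the tree. Its homology is one-dimensional and is represented by any choice of root.
\end{itemize}

\paragraph{Representatives.}
Let $\mu$ be a partial marking that marks each edge of $T[X]$ exactly once. Put $\omega_v=u^v_{\mu(v)}-\theta_{\mu(v)}\eta_v$, so that $d\omega_v=\theta_{\mu(v)}\zeta_v$. The corresponding class is represented by the $d_0$-cycle
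\begin{equation}
Z(X,\mu)=\pm\prod_{v\text{ root}}\eta_v\prod_{v\in X\text{ not a root}}\omega_v\prod_{h\text{ meeting }Y}\theta_h\prod_{v\in Y}\zeta_v .
\end{equation}
Exactly one of its monomials contains every $\theta_h$. We choose the sign so that this monomial is
\begin{equation}\label{top}
\eta_{v_1}\cdots\eta_{v_c}\,\prod_h\theta_h\prod_{v\in Y}\zeta_v ,
\end{equation}
with coefficient $+1$ and a fixed order of the edges. Its degree is $E-2n+c$, where $c=|X|$.

To move a root across an edge $h=vw$, use the identity
\begin{equation}
d_0(u^v_hu^w_h)=(u^v_h-\theta_h\eta_v)\eta_w+\eta_v(u^w_h-\theta_h\eta_w).
\end{equation}
The two terms contain $\theta_h\eta_v\eta_w$ with opposite signs. With our normalization, the class of $Z(X,\mu)$ is therefore independent of the roots. It depends only on $X$ and the orientations of the loops.

\paragraph{The induced differential.}
In $dZ$, a term that removes a $\theta_h$ meeting $Y$ vanishes. Acting on the factor of a vertex $v\in X$ produces $\zeta_v$, which requires $\theta$ on every edge at $v$. For each neighbor $w$ that marks an edge at $v$, only the term $-\theta_{\mu(w)}\eta_w$ of $\omega_w$ survives, so $w$ becomes a root. The result is $\pm Z(X\setminus\{v\},\mu')$, where $\mu'$ is the restriction of $\mu$. Applying $d$ to \eqref{top} shows that the sign for $v=v_j$ is $(-1)^{j-1}$.

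This determines the first differential in the spectral sequence of the filtration. All later differentials vanish, because the degree $E-2n+c$ of a class is fixed by its filtration index $c$.

\paragraph{Coinvariants.}
By \eqref{top}, an element $g\in G_B$ sends $Z(X,\mu)$ to $\operatorname{sgn}(g)Z(X,g\mu)$. If a multiple edge meets $Y$, a transposition acts as $-1$ and the class disappears. Thus $X\supseteq B$. A double edge inside $X$ is the loop of its component, and its two orientations are identified up to sign. Fixing a reference orientation for each double edge leaves exactly the cells of $Q(T)$ with the boundary \eqref{boundary}. A cell of size $c$ has homological degree $i=E-2n+c$, which proves Theorem~\ref{thm:syz}.

\section{Growth at large length}
\label{app:growth}

For the lower bound in \eqref{growth}, take $m=\lfloor2n/\log n\rfloor$. Form a cycle on $m$ of the vertices, and attach each other vertex to two distinct vertices of the cycle. The fraction of attachments that leave some cycle vertex without a leg is at most $m(1-2/m)^{n-m}\le e^2m/n$, which tends to zero. All other attachments give diagrams of rank 2. Therefore
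\begin{equation}
\cR_n\ge(1-o(1))\binom nm(m-1)!\binom m2^{n-m}.
\end{equation}
Since $(m\log m)/n\to2$, the $n$-th root of the right side is $(e^{-2}+o(1))m^2/2$, as required.

For the upper bound, \eqref{Gm} gives $|\cG_m|\le2m^m\le2n^m$. At $q=1$, every coefficient of $L_m$ is at most $b=(m^2+2)/2$ in absolute value. For $k\ge1$ it follows that
\begin{equation}
|a_k|\le k!\,[x^k]\,e^{bx/(1-x)}=\sum_{j=1}^k\binom kj\frac{(k-1)!}{(j-1)!}\,b^j\le(b+k)^k .
\end{equation}
The term $m$ in \eqref{count} is thus bounded in absolute value by
\begin{equation}
\tau_m=2\binom nm\,n^m\bigl(\tfrac12m^2+n+1\bigr)^{n-m}.
\end{equation}
If $m\le n^{3/4}$, then $\tau_m^{1/n}=O(n^{3/2})$, which is negligible. Otherwise write $m=tn/\log n$. Uniformly in this range,
\begin{equation}
\frac{\log^2n}{n^2}\,\tau_m^{1/n}=(1+o(1))\,\frac{t^2}2\Bigl[2^m\binom nm\Bigr]^{1/n}\Bigl(\frac n{m^2}\Bigr)^{m/n}.
\end{equation}
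The right side is at most $(2+o(1))t^2e^{-t/2}$, which is below $2e^{-2}$ outside a fixed compact interval of positive $t$. On that interval it tends uniformly to $\frac12t^2e^{-t}$, whose maximum is $2e^{-2}$. Since \eqref{count} has only $n+1$ terms, \eqref{growth} follows.

\end{document}
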